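\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{fact}[proposition]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{convention}[proposition]{Convention}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\lc}{lc}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Absolutely irreducible integer-valued polynomials]
{Absolutely irreducible integer-valued polynomials beyond the split case}
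\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a discrete valuation domain $R$ with finite residue field, the split
absolutely irreducible integer-valued polynomials are known to be parametrized
by balanced sets of roots.

For henselian $R$, we extend this parametrization to all non-constant
absolutely irreducible polynomials, on any infinite subset of $R$, with a
closed formula for the multiplicities. It fails for every non-henselian $R$:
there, any finite family of unimodular multiplicity vectors can occur for one
set of irreducible factors. For every $R$, we determine the growth of the least
power whose unique factorization implies absolute irreducibility. For
denominators of valuation at most $n$, it is $\exp(\Theta(\log^2 n))$ if $R$ is
henselian and $\exp(\Theta(n))$ otherwise. The previous bound was doubly
exponential. Over $\Z$, recognizing the root sets of split absolutely
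irreducible polynomials is NP-complete.
\end{abstract}

\maketitle

\section{Introduction}

An irreducible element of a domain may have a power that factors into
irreducibles in more than one way. If this never happens, the element is called
absolutely irreducible, or a strong atom. Both kinds of irreducible elements
occur in rings of integer-valued polynomials
\[
  \Int(E,D)=\{F\in K[x]\mid F(E)\subseteq D\},\qquad \Int(D)=\Int(D,D),
\]
where $D$ is a domain with quotient field $K$ and $E\subseteq D$; see
Nakato~\cite{Nakato}.

Let $R$ be a discrete valuation domain with residue field of finite order $q$.
Frisch, Nakato and Rissner~\cite[Theorem~2]{FNR} proved that a polynomial
$c^{-1}\prod_s(x-s)^{m_s}$ with roots in $R$ is absolutely irreducible in
$\Int(R)$ precisely when the roots form a balanced set, the $m_s$ are the
equalizing multiplicities of that set, and $c$ generates the fixed divisor of
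the product. In this paper, we determine how far this classification extends.

Theorem~\ref{thm:char} removes the splitting hypothesis over every henselian
discrete valuation domain, for instance $\Z_p$ or $\mathbb{F}_q[\![t]\!]$. It
holds in $\Int(E,R)$ for every infinite subset $E$ and every residue field.
The non-constant absolutely irreducible elements correspond bijectively to the
\emph{balanced} finite sets of irreducible polynomials. Roughly, these are the
sets in which each point of $E$ has a unique nearest polynomial and each
polynomial is nearest to some point. The multiplicities are given by a product
formula. Over a non-henselian domain, the theorem applies whenever the
irreducible factors are unibranched, so it contains the result of~\cite{FNR}.

One would like such a bijection for all discrete valuation domains, or even all
principal ideal domains. We show that there is none. If $R$ is not henselian,
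then every finite set of unimodular vectors in $\N^r$, $r\ge2$, is exactly the
set of multiplicity vectors of the absolutely irreducible polynomials with $r$
suitable irreducible factors (Theorem~\ref{thm:universal}). Among principal
ideal domains with a prime of finite index, the bijection therefore
characterizes the henselian discrete valuation domains
(Corollary~\ref{cor:converse}). Over $\Z$, even the split case has no
efficiently checkable analogue of balancedness, unless
$\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:NP}).

The closest earlier work on non-split polynomials is that of Hiebler, Nakato
and Rissner~\cite{HNR}. They characterize absolute irreducibility in $\Int(R)$
by the vanishing of the fixed divisor kernel. This decides the question for a
given polynomial, but does not describe which factors and multiplicities occur.
They also show that an irreducible $F$ whose denominator has valuation $n$ is
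absolutely irreducible as soon as $F^N$ factors uniquely for
$N=2(n+1)n^{q^{\lceil n/2\rceil}}$. Theorem~\ref{thm:power} replaces this
exponent by $2(n+1)\exp(q(n-1))$, and by a quasi-polynomial one if $R$ is
henselian. For every $R$, our bound is optimal up to a constant factor in its
logarithm. We do not determine the best constants. Earlier lower bounds are due
to~\cite{HNR}, with growing residue fields, and to Nakato and
Rissner~\cite{NR}, over principal ideal domains with infinitely many primes of
finite index.

Further results in the global case include the criterion of Frisch and
Nakato~\cite{FN} for square-free denominators and the theorem of Rissner and
Windisch~\cite{RW} that all binomial polynomials are absolutely irreducible in
$\Int(\Z)$.

We proceed as follows. Section~\ref{sec:prelim} adapts the criterion
of~\cite{HNR} to our setting. In Section~\ref{sec:roots}, a counting argument
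based on the ultrametric inequality shows where balanced sets come from. We
compute the multiplicities in Section~\ref{sec:equalizing} and obtain the
classification in Section~\ref{sec:char}. The last three sections treat
non-henselian domains, the critical power, and the integers.

\section{Preliminaries}\label{sec:prelim}

\begin{convention}
We write $D$ for a principal ideal domain with quotient field $K$ and $E$ for
an infinite subset of $D$. If $D$ is a discrete valuation domain, we call it
$R$ and write $M=\pi R$ for its maximal ideal and $v$ for its normalized
valuation. Associated elements are identified. We let $\N=\{1,2,\dots\}$ and
compare vectors componentwise. A vector is \emph{constant} if its entries are
equal, and \emph{unimodular} if they are integers with greatest common
divisor~$1$.
\end{convention}

\subsection{Integer-valued polynomials}

The ring $\Int(E,D)$ is atomic and has the same units as $D$; for background,
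see~\cite{CC}. Hence a non-zero non-unit $F$ is absolutely irreducible if and
only if every divisor of a power of $F$ is associated to a power of $F$.

\begin{notation}
A \emph{factor set} is a non-empty finite set $S$ of pairwise non-associated
primitive polynomials of $D[x]$ that are irreducible in $K[x]$. For
$m\in\N^S$, let
\[
  f_m=\prod_{g\in S}g^{m_g}\qquad\text{and}\qquad F_m=d_m^{-1}f_m,
\]
where $d_m$ generates the \emph{fixed divisor} $(f_m(a)\mid a\in E)$.
\end{notation}

Every non-constant irreducible element of $\Int(E,D)$ is associated to some
$F_m$. Its vector $m$ is unimodular, since $F_{jm}$ is associated to $F_m^j$.

\subsection{Absolute irreducibility and witnesses}

\begin{definition}
Let $p$ be a prime of $D$ and $n_p=v_p(d_m)$. The \emph{valuation vector} of an
element $a\in E$ with $f_m(a)\ne0$ is $w_p(a)=(v_p(g(a)))_{g\in S}$. We call
$a$ a \emph{$p$-witness} of $m$ if $\ip{m}{w_p(a)}$ takes its minimal value
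$n_p$. Let
\[
  L(m)=\{u\in\Z^S\mid \text{for each $p$, $\ip{u}{w_p(a)}$ is the same for all
  $p$-witnesses $a$}\}.
\]
For $u\in\Z^S$, we set $\|u\|=\max_g|u_g|/m_g$. If $D=R$, we omit $p$ from the
notation.
\end{definition}

The lattice $L(m)$ consists of the integer points of a subspace of $\Q^S$
containing $m$. For $D=E=R$, the next two statements are essentially
\cite[Theorems~1 and~2]{HNR}, and we follow the same idea.

\begin{lemma}\label{lem:divisors}
Let $S$ be a factor set, $m\in\N^S$ and $F=F_m$.
\begin{enumerate}
\item Every divisor of $F^N$ has the form $c\prod g^{u_g}$ with $c\in K$,
$u\in L(m)$ and $0\le u\le Nm$. If $u\in\Z m$, it is associated to a power of
$F$.
\item Let $u\in L(m)\setminus\Z m$, and let $c_p$ be the value of
$\ip{u}{w_p(a)}$ at the $p$-witnesses. There are integers $N>\|u\|$ with
$N\ge(n_p+1)\|u\|+|c_p|$ for all $p$. For each of them, $F^{2N}$ has a divisor
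that is not associated to a power of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad (1). A divisor $G$ of $F^N$ satisfies $v_p(G(a))=0$ at every $p$-witness
$a$. This gives $u\in L(m)$. If $G=c'F^j$ with $c'\in K$, it also gives
$v_p(c')=0$ for all $p$.

Ad (2). We have $|\ip{u}{w_p(a)}|\le\|u\|\ip{m}{w_p(a)}$, so
$|c_p|\le\|u\|n_p$. As almost all $n_p$ vanish, $N$ exists and
$G=\prod_p p^{-c_p}\prod_g g^{u_g}\in K(x)$ is defined. At the $p$-witnesses,
$v_p(G(a))=0$. At any other $a\in E$ with $F(a)\neq0$, we have
$v_p(F(a))\ge1$ and therefore
\[
  |v_p(G(a))|\le\|u\|\bigl(v_p(F(a))+n_p\bigr)+|c_p|\le N\,v_p(F(a)).
\]
Since $N>\|u\|$, both $F^NG$ and $F^NG^{-1}$ are polynomials vanishing at the
roots of $F$. They thus lie in $\Int(E,D)$. Their product is $F^{2N}$, and
neither is associated to a power of $F$.
\end{proof}

The following is an immediate consequence.

\begin{proposition}\label{prop:criterion}
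$F_m$ is absolutely irreducible if and only if $L(m)=\Z m$, that is, if and
only if $m$ is unimodular and $L(m)$ has rank one.
\end{proposition}

\section{Distribution of the roots}\label{sec:roots}

Let $D=R$, with arbitrary residue field, and fix an extension of $v$ to an
algebraic closure of $K$.

\begin{definition}
An irreducible $g\in K[x]$ is \emph{unibranched} if $v$ has only one extension
to $K[x]/(g)$. In this case, we choose a root $\alpha_g$ of $g$ and set
$\lambda_g(a)=v(a-\alpha_g)$ for $a\in K$.
\end{definition}

Linear polynomials are unibranched. If $R$ is henselian, so are all irreducible
polynomials. The value $\lambda_g(a)$ does not depend on the chosen root.
Writing $\lc$ for the leading coefficient, we therefore have
\begin{equation}\label{eq:lambda}
  v(g(a))=v(\lc g)+\deg(g)\,\lambda_g(a).
\end{equation}
In this section and the next, $S$ is a factor set of unibranched polynomials.

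\begin{definition}
We call $g\in S$ \emph{nearest} to $a\in E$ if $\lambda_g(a)\ge\lambda_h(a)$
for all $h\in S$. The set $S$ is \emph{$E$-balanced} if
\begin{enumerate}
\item every $a\in E$ has exactly one nearest element of $S$, and
\item every $g\in S$ is nearest to some $a\in E$ with $g(a)\ne0$.
\end{enumerate}
In that case, the \emph{cell} $E_g$ is the set of points of $E$ to which $g$ is
nearest, and $\rho_g=\min_{a\in E_g}\lambda_g(a)$. The \emph{partition matrix}
$A=(A_{gh})_{g,h\in S}$ is given by $A_{gg}=\rho_g$ and
$A_{gh}=v(\alpha_g-\alpha_h)$ for $g\ne h$.
\end{definition}

The minimum $\rho_g$ exists by~\eqref{eq:lambda} and is finite by
condition~(2).

\begin{lemma}\label{lem:nearest}
If $g$ is nearest to $a$, then
$\lambda_h(a)=\min\{\lambda_g(a),v(\alpha_g-\alpha_h)\}$ for all $h\in S$.
\end{lemma}

\begin{proof}
The ultrametric inequality gives ``$\ge$''. Conversely,
$\lambda_h(a)\le\lambda_g(a)$, and hence also
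$v(\alpha_g-\alpha_h)\ge\min\{\lambda_g(a),\lambda_h(a)\}=\lambda_h(a)$.
\end{proof}

For balanced $S$, it follows that $\lambda_h(a)=A_{gh}<\rho_g$ whenever
$a\in E_g$ and $h\ne g$. In particular, $A$ is rational and independent of the
chosen roots. For $u\in\Q^S$, write $\tilde u=(u_g\deg g)_{g\in S}$. Then every
$a\in E_g$ with $g(a)\ne0$ satisfies
\begin{equation}\label{eq:value}
  \ip{u}{w(a)}=\sum_{h\in S}u_h\,v(\lc h)+(A\tilde u)_g
  +\tilde u_g\bigl(\lambda_g(a)-\rho_g\bigr).
\end{equation}

The next lemma is the key to the classification.

\begin{lemma}\label{lem:count}
Let $m\in\N^S$, and let $\omega$ be the number of distinct valuation vectors of
witnesses of $m$.
\begin{enumerate}
\item Two witnesses with a common nearest element have the same valuation
vector. In particular, $\omega\le|S|$.
\item If $\omega=|S|$, then $S$ is $E$-balanced and $A\tilde m$ is constant.
\end{enumerate}
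\end{lemma}

\begin{proof}
Ad (1). Let $g$ be nearest to the witnesses $a$ and $b$, with
$\lambda_g(a)\le\lambda_g(b)$. Lemma~\ref{lem:nearest} and~\eqref{eq:lambda}
give $w(a)\le w(b)$. Equality follows because $\ip{m}{w(a)}=\ip{m}{w(b)}$ and
all $m_h$ are positive.

Ad (2). The $\omega$ vectors have pairwise disjoint, non-empty sets of nearest
elements. So each $g$ is the only nearest element of some witness $a_g$, and
$v(\alpha_g-\alpha_h)<\lambda_g(a_g)$ for $h\ne g$. Now let $g$ be nearest to
an arbitrary $a\in E$. If $\lambda_g(a)<\lambda_g(a_g)$, then
Lemma~\ref{lem:nearest} gives $\ip{m}{w(a)}<\ip{m}{w(a_g)}$, which is
impossible. Hence, for $h\neq g$,
\[
  \lambda_g(a)\ge\lambda_g(a_g)>v(\alpha_g-\alpha_h)=\lambda_h(a).
\]
Thus $S$ is balanced and $\rho_g=\lambda_g(a_g)$. Evaluating~\eqref{eq:value}
at the witnesses $a_g$ shows that $A\tilde m$ is constant.
\end{proof}

For $E=R$, the balanced sets can be listed explicitly. Singletons are always
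balanced.

\begin{proposition}\label{prop:blocks}
Let $|S|\ge2$. Then $S$ is $R$-balanced if and only if there is a partition of
$R$ into residue classes $b_g+M^{j_g}$, $g\in S$, with $\lambda_g(b_g)>j_g-1$
for all $g$. These classes are then the cells, and
$\rho_g=\min\{j_g,\lambda_g(b_g)\}$.
\end{proposition}

\begin{proof}
Let $S$ be balanced and $\theta=\max_{h\ne g}A_{gh}$. The cell of $g$ is the
proper subset $\{a\in R\mid\lambda_g(a)>\theta\}$ of $R$. For any of its
elements $b_g$, it equals $b_g+M^{j_g}$ with $j_g=\lfloor\theta\rfloor+1$.

Conversely, given such a partition, let $a\in b_g+M^{j_g}$ and $h\ne g$. Then
$v(a-b_h)\le\min\{j_g,j_h\}-1$, so $\lambda_h(a)=v(a-b_h)<\lambda_g(a)$. Hence
$S$ is balanced with the given cells. Finally, $\lambda_g$ is at least
$\min\{j_g,\lambda_g(b_g)\}$ on the cell of $g$, with equality at $b_g$ or at
$b_g+\pi^{j_g}$.
\end{proof}

For $g=x-s$ with $s\in R$, the condition says that $s\in b_g+M^{j_g}$. We thus
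recover the balanced sets and partition matrices of~\cite{FNR}.

\section{The equalizing polynomial}\label{sec:equalizing}

Let $S$ be $E$-balanced. Its partition matrix is symmetric, satisfies
$A_{gh}\ge\min\{A_{gi},A_{ih}\}$, and has $A_{gg}>A_{gh}$ for $g\ne h$.
Matrices of this kind are known as strictly ultrametric~\cite{MMS}. We solve
the relevant linear system by the classical rule for resistors in series and in
parallel. The vector $\mu$ below is a discrete version of the equilibrium
distribution of capacity theory~\cite{Rumely}.

\begin{definition}
We define \emph{clusters} recursively, starting with $S$ itself. For a cluster
$C$, let $t(C)=\min_{g,h\in C}A_{gh}$. If $|C|\ge2$, then $A_{gh}>t(C)$ defines
an equivalence relation on $C$ with at least two classes. These classes are
clusters, called the \emph{children} of $C$.

Set $\Omega(C)=0$ if $|C|=1$. Otherwise, with $C'$ running through the children
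of $C$, set
\[
  \ell(C')=t(C')-t(C)+\Omega(C')>0
  \qquad\text{and}\qquad
  \frac1{\Omega(C)}=\sum_{C'}\frac1{\ell(C')}.
\]
If $S=C_0\supset C_1\supset\dots\supset C_j=\{g\}$ is the chain of clusters
containing $g$, let
\begin{equation}\label{eq:mu}
  \mu_g=\prod_{i=1}^{j}\frac{\Omega(C_{i-1})}{\ell(C_i)}.
\end{equation}
\end{definition}

The $\mu_g$ are positive rationals with sum $1$.

\begin{proposition}\label{prop:equalize}
Let $u\in\Q^S$ have coordinate sum $\sigma$. Then $Au$ is constant if and only
if $u=\sigma\mu$. In this case, its entries equal $\sigma\,(t(S)+\Omega(S))$.
\end{proposition}

\begin{proof}
We prove the same statement for every cluster $C$, with its principal submatrix
$A_C$ and the vector $\mu^C$ obtained by starting the chains at $C$. It is
clear for singletons. Otherwise, let $u'$ be the restriction of $u$ to a child
$C'$, and $\sigma'$ its coordinate sum. For $g\in C'$,
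\[
  (A_Cu)_g=(A_{C'}u')_g+t(C)(\sigma-\sigma').
\]
By induction, this is independent of $g\in C'$ if and only if
$u'=\sigma'\mu^{C'}$, and it then equals $t(C)\sigma+\sigma'\ell(C')$. These
values agree for all children if and only if $\sigma'\ell(C')$ is independent
of $C'$. As the $\sigma'$ add up to $\sigma$, this means that
$\sigma'\ell(C')=\sigma\,\Omega(C)$ for all $C'$.
\end{proof}

\begin{definition}
The \emph{equalizing polynomial} of $S$ on $E$ is $f_m$, where $m\in\N^S$ is
the unimodular vector proportional to $(\mu_g/\deg g)_{g\in S}$.
\end{definition}

\section{Characterization of absolutely irreducible polynomials}\label{sec:char}

\begin{theorem}\label{thm:char}
Let $R$ be a discrete valuation domain and $E\subseteq R$ an infinite subset.
Let $S$ be a factor set of unibranched polynomials, $m\in\N^S$ and
$c\in K\setminus\{0\}$.

Then $c^{-1}f_m$ is absolutely irreducible in $\Int(E,R)$ if and only if
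\begin{enumerate}
\item $S$ is $E$-balanced,
\item $f_m$ is the equalizing polynomial of $S$ on $E$, and
\item $c$ generates the fixed divisor of $f_m$ on $E$.
\end{enumerate}
In this case, $v(c)=v(\lc f_m)+\deg(f_m)\,(t(S)+\Omega(S))$.
\end{theorem}

\begin{proof}
Assume (1)--(3). Then $A\tilde m$ is constant. By~\eqref{eq:value}, the
witnesses in $E_g$ are the points with $\lambda_g(a)=\rho_g$, and every cell
contains one. Hence $u\in L(m)$ if and only if $A\tilde u$ is constant. By
Proposition~\ref{prop:equalize}, this means $u\in\Z m$. So $F_m$ is absolutely
irreducible by Proposition~\ref{prop:criterion}. The formula for $v(c)$ follows
from~\eqref{eq:value} and Proposition~\ref{prop:equalize}.

Conversely, let $c^{-1}f_m$ be absolutely irreducible. Then (3) holds, $m$ is
unimodular, and $L(m)$ has rank one. With $\omega$ as in Lemma~\ref{lem:count},
the lattice $L(m)$ is cut out of $\Z^S$ by $\omega-1$ linear equations, so
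$\omega\ge|S|$. That lemma now shows that $S$ is balanced and $A\tilde m$ is
constant. Proposition~\ref{prop:equalize} gives (2).
\end{proof}

\begin{corollary}\label{cor:bijection}
Let $R$ be henselian. Mapping a polynomial to its factor set is a bijection
from the non-constant absolutely irreducible elements of $\Int(E,R)$ to the
$E$-balanced factor sets.
\end{corollary}

\begin{example}
Let $E=R=\Z_2$ and $S=\{x^2-8,\ x-2,\ x-1\}$. This set is balanced, with cells
$4R$, $2+4R$ and $1+2R$, and
\[
  A=\begin{pmatrix}3/2&1&0\\1&2&0\\0&0&1\end{pmatrix},\qquad
  \mu=\tfrac17(2,1,4).
\]
The only absolutely irreducible polynomial with factor set $S$ is therefore
$\frac1{16}(x^2-8)(x-2)(x-1)^4$.
\end{example}

\section{Non-henselian domains}\label{sec:nonhensel}

\begin{convention}
In this section and the next, $R$ has a finite residue field of order $q$, and
$E=R$. We write $s_k=(q^k-1)/(q-1)$.
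\end{convention}

We first replace arbitrary polynomials by irreducible ones with nearly the same
valuations. This device is used in~\cite{FFW,FNR19} in the presence of a
suitable second valuation on $K$. We find a second valuation on a finite
extension instead, and take norms.

\begin{lemma}\label{lem:replace}
Let $R$ be non-henselian, $h\in R[x]$ monic and $\nu\in\N$. There are
infinitely many pairwise non-associated primitive $g\in R[x]$, irreducible in
$K[x]$, with
\[
  \min\{v(g(a)),\nu\}=\min\{v(h(a)),\nu\}\qquad\text{for all }a\in R.
\]
\end{lemma}

\begin{proof}
Some monic polynomial over $R$ has a simple root modulo $M$ that does not lift
to a root in $R$. Passing to a factor, we obtain a monic irreducible $\varphi$
of degree at least $2$ with a simple root modulo $M$. It is separable and has a
root in the completion of $K$. Let $O$ be the integral closure of $R$ in
$K'=K[x]/(\varphi)$. Then $O$ has maximal ideals $P_1,\dots,P_s$ with $s\ge2$,
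where $P_1$ has ramification index and residue degree $1$.

Fix $\delta\ge\max\{1,\deg h\}$ and $\varpi\in P_2\setminus P_2^2$. Consider
the $H\in O[x]$ of degree at most $\delta$ with
\[
  H\equiv h \bmod P_1^{\nu},\qquad
  H\equiv 1+\varpi x^\delta \bmod P_2^2,\qquad
  H\equiv1\bmod P_i\quad(i\ge3).
\]
By the Chinese remainder theorem, they form a coset of a full $R$-lattice in
the $K$-space of polynomials over $K'$ of degree at most $\delta$. This coset
is Zariski dense. Each such $H$ is primitive. It is irreducible over $K'$ by
Eisenstein's criterion at $P_2$, applied to the reversed polynomial. Its norm
$g=N_{K'/K}(H)\in R[x]$ is therefore primitive and, up to a constant, a power
of an irreducible polynomial.

Since $K'/K$ is separable, the norm of the generic $H$ becomes, over an
algebraic closure, a product of independent generic polynomials of degree
$\delta$. So it is a non-empty Zariski open condition on $H$ that $g$ be
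separable and coprime to a given non-zero polynomial. This yields infinitely
many non-associated irreducible $g$. Finally, for $a\in R$, the element $H(a)$
is a unit at $P_2,\dots,P_s$, so $v(g(a))=v_{P_1}(H(a))$.
\end{proof}

For $k\in\N$, let $a_1,\dots,a_Q$ represent the $Q=q^k$ residue classes of
$M^k$, and let $A_k=(\min\{v(a_i-a_j),k\})_{i,j}$ be the partition matrix of
$\{x-a_1,\dots,x-a_Q\}$. Its row sums equal $s_k$. By
Proposition~\ref{prop:equalize}, $A_ku$ is constant only if $u$ is constant. In
particular, $A_k$ is invertible.

\begin{proposition}\label{prop:realize}
Let $R$ be non-henselian and $U\in\N_0^{Q\times r}$. There is a factor set
$\{g_1,\dots,g_r\}$ such that, for every $m\in\N^r$, the valuation vectors of
the witnesses of $m$ are exactly the rows $y$ of $A_kU$ for which $\ip my$ is
minimal.
\end{proposition}

\begin{proof}
Let $h_i=\prod_j(x-a_j)^{U_{ji}}$. For $a\in a_j+M^k$, the vector
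$(v(h_i(a)))_i$ is at least the $j$-th row of $A_kU$, with equality for
$a=a_j+\pi^k$. Apply Lemma~\ref{lem:replace} to the $h_i$, with $\nu$ larger
than all entries of $A_kU$. The same inequalities and equalities then hold for
the resulting $g_i$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:universal}
Let $R$ be a non-henselian discrete valuation domain with finite residue field.
Let $r\ge2$, and let $\mathcal M$ be any finite set of unimodular vectors in
$\N^r$.

Then there is a factor set $\{g_1,\dots,g_r\}$ such that, for $m\in\N^r$, the
polynomial $F_m$ is absolutely irreducible in $\Int(R)$ if and only if
$m\in\mathcal M$.
\end{theorem}

\begin{proof}
Put $\eta(m)=(\sum_i1/m_i)^{-1}$ and consider the rational polyhedron
\[
  \Pi=\{y\in\mathbb{R}_{\ge0}^r\mid\ip my\ge\eta(m)\text{ for all }
  m\in\mathcal M\}.
\]
For $m\in\mathcal M$, the positive vector $y=(\eta(m)^2/m_i^2)_i$ satisfies
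$\ip my=\eta(m)$. For any other $m'\in\mathcal M$, the Cauchy--Schwarz
inequality gives
\[
  1=\Bigl(\sum_i\sqrt{y_i}\Bigr)^2<\ip{m'}{y}\sum_i\frac1{m'_i},
\]
strictly because $m'$ is not proportional to $m$. So each $m\in\mathcal M$
defines a facet of $\Pi$. All other facets lie in coordinate hyperplanes.

Choose $k$ so large that there is a $(q^k\times r)$-matrix $Y$ whose rows are
the vertices of $\Pi$, with repetitions. Let $J$ be the all-ones matrix of the
same size. For suitable $\delta,\gamma\in\N$, the matrix
$U=\delta A_k^{-1}Y+\gamma J$ has entries in $\N_0$, and
$A_kU=\delta Y+\gamma s_kJ$. Take the factor set of
Proposition~\ref{prop:realize}.

For $m\in\N^r$, the face of $\Pi$ on which $\ip m\cdot$ is minimal is bounded,
hence the convex hull of its vertices. Thus $L(m)$ consists of the integer
vectors $u$ for which $\ip u\cdot$ is constant on this face. It has rank one if
and only if the face is a facet. Proposition~\ref{prop:criterion} completes the
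proof.
\end{proof}

\begin{corollary}\label{cor:converse}
Let $D$ be a principal ideal domain with a maximal ideal of finite index. The
non-constant absolutely irreducible elements of $\Int(D)$ are determined by
their factor sets if and only if $D$ is a henselian discrete valuation domain.
\end{corollary}

\begin{proof}
One direction is Corollary~\ref{cor:bijection}. For the other, let $pD$ have
finite index and let $R$ be the localization of $D$ at $pD$. If $D$ has a
second prime $p'$, then $R$ is not henselian: consider a monic quadratic
polynomial that is congruent to $x(x-1)$ modulo $p$ and Eisenstein at $p'$.

So if $D$ is not a henselian discrete valuation domain,
Theorem~\ref{thm:universal} applies to $R$, with $|\mathcal M|=2$. After
scaling by units of $R$, the $g_i$ are primitive in $D[x]$. As $D$ is dense in
$R$, the $p$-witnesses in $D$ and in $R$ have the same valuation vectors. Hence
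$L(m)=\Z m$ holds over $D$ as well, for both $m\in\mathcal M$.
\end{proof}

\section{The power that decides absolute irreducibility}\label{sec:power}

\begin{definition}
For $n\in\N$, let $\tau(R,n)$ be the least $N\in\N$ with the following
property: if $F_m\in\Int(R)$ is irreducible, $v(d_m)\le n$, and $F_m^N$ factors
uniquely, then $F_m$ is absolutely irreducible. Further, let $k(n)$ be the
largest $k$ with $s_k\le n$, that is, with $q^k\le(q-1)n+1$.
\end{definition}

\subsection{Witnesses and residue classes}

\begin{fact}[{P\'olya; see \cite[Chapter~II]{CC}}]\label{fact:polya}
The fixed divisor of a monic polynomial of degree $d$ in $R[x]$ has valuation
at most $\sum_{i\ge1}\lfloor d/q^i\rfloor$.
\end{fact}

We call $B=b+M^j$ a \emph{class of level $j$}. Let $v_B(h)$ be the least
valuation of a coefficient of $h(b+\pi^jx)$. It is independent of $b$, additive
on products, and a lower bound for $v(h(a))$ on $B$.

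\begin{lemma}\label{lem:depth}
Let $S$ be a factor set, $m\in\N^S$, $n=v(d_m)\ge1$ and $k=k(n)$. Let $B$ be a
class of level $j$ and $a\in B$ a witness. Then $w(a)-(v_B(g))_{g\in S}$ is a
non-negative vector with coordinate sum at most $n/q^j$, and it is zero if
$j\ge k$.

In particular, the valuation vector of a witness depends only on its class
modulo $M^k$.
\end{lemma}

\begin{proof}
Write $f=f_m$ and $\psi(B)=n-v_B(f)$. The vector in question is non-negative,
and its inner product with $m$ is $\psi(B)$. The polynomial
$f_B=\pi^{-v_B(f)}f(a+\pi^jx)=\sum c_ix^i$ is primitive, and its fixed divisor
has valuation $\psi(B)$.

Let $B'=a+M^{j+1}$ and $e=\psi(B)-\psi(B')$, so that
$f_{B'}=\pi^{-e}\sum c_i\pi^ix^i$. If $d$ is the degree of $f_{B'}$ modulo $M$,
then $e=v(c_d)+d\ge d$. By Hensel's lemma, $f_{B'}$ is, over the completion of
$R$, the product of a monic polynomial of degree $d$ and a polynomial whose
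values are units. If $\psi(B')\ge1$, Fact~\ref{fact:polya} thus gives
$d>(q-1)\psi(B')$, and therefore
\[
  \psi(B)\ge q\,\psi(B')+1.
\]
We iterate this inequality, using $\psi(R)=n$. Whenever a class $B$ of level
$j$ has $\psi(B)\ge1$, we obtain $n\ge q^j\psi(B)+s_j\ge s_{j+1}$. Hence
$\psi(B)\le n/q^j$ and $j<k$.
\end{proof}

\begin{corollary}
The maximal number of distinct irreducible factors of an absolutely irreducible
$F_m\in\Int(R)$ with $v(d_m)\le n$ is $q^{k(n)}$.
\end{corollary}

\begin{proof}
If $L(m)$ has rank one, the witnesses have at least $|S|$ distinct valuation
vectors. So $|S|\le q^{k(n)}$ by Lemma~\ref{lem:depth}; if $v(d_m)=0$, the only
such vector is $0$. By Theorem~\ref{thm:char}, the bound is attained by
$\pi^{-s_k}\prod(x-a_i)$, where $k=k(n)$ and the $a_i$ represent the classes of
$M^k$.
\end{proof}

\subsection{Upper bounds}

\begin{proposition}\label{prop:upper}
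Let $F_m$ be irreducible but not absolutely irreducible, and $n=v(d_m)$. Then
$n\ge1$, and $F_m^{2N}$ factors non-uniquely for
$N=(n+1)\lfloor\exp(q(n-1))\rfloor$. If all $g\in S$ are unibranched, the same
holds for $N=(n+1)n^{k(n)+1}$.
\end{proposition}

\begin{proof}
If $n=0$, then $F_m$ is irreducible in $K[x]$ and hence absolutely irreducible.
So $n\ge1$; let $k=k(n)$. By Lemma~\ref{lem:divisors}(2), it suffices to find a
non-zero $u\in\Z^S$ with $\|u\|\le N/(n+1)$ that is orthogonal to the valuation
vectors of all witnesses. Non-zero orthogonal vectors exist because $L(m)$ has
rank at least two.

\emph{The general case.} In each class $B$ of level $j\le k$ that contains
witnesses, choose a witness $a_B$. For $j<k$, we arrange that $a_B=a_{B'}$ for
one of the subclasses $B'$ of level $j+1$. Form the matrix whose rows are
$w(a_R)$ and the non-zero differences $w(a_{B'})-w(a_B)$, for classes
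$B'\subset B$ of consecutive levels. By Lemma~\ref{lem:depth}, its rows span
the same space as the valuation vectors of all witnesses. The row $w(a_R)$ has
coordinate sum at most $n$. For each $j<k$, at most $(q-1)q^j$ rows come from
classes $B$ of level $j$. Each of them is a difference of two non-negative
vectors with coordinate sums at most $n/q^j$, and $n/q^j\ge1$.

Such a row is $n/q^j$ times a convex combination of vectors with at most one
entry $1$, at most one entry $-1$, and zeros elsewhere. Square matrices with
rows of the latter type have determinant $0$ or $\pm1$. By multilinearity
(this is Schinzel's inequality~\cite{Schinzel}), all minors of our matrix are
bounded in absolute value by
\[
  \Delta=n\prod_{j=0}^{k-1}(n/q^j)^{(q-1)q^j}.
\]
Cramer's rule gives a non-zero integer kernel vector $u$ with all
$|u_g|\le\Delta$. Finally,
\[
  \log\frac\Delta n
  =\int_1^n\sum_{\substack{0\le j<k\\ q^j\le n/t}}(q-1)q^j\,\frac{dt}t
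  \le\int_1^n\Bigl(\frac{qn}t-1\Bigr)\frac{dt}t=q(n-1)-\log n.
\]

\emph{The unibranched case.} For each valuation vector of a witness, mark one
of its nearest elements. By Lemma~\ref{lem:count} and Theorem~\ref{thm:char},
there are fewer than $|S|$ such vectors. So some $g^*\in S$ is unmarked. Let
$b$ be a witness at which $\lambda_{g^*}$ is maximal among witnesses, and let
$h$ be the marked element for $w(b)$. Say that a witness $a$ has \emph{type}
$v(a-b)$ if $w(a)\ne w(b)$, and type $\infty$ otherwise. The set $J$ of finite
types lies in $\{0,\dots,k-1\}$ by Lemma~\ref{lem:depth}. Partition $S$ into
\[
  \{g^*\},\qquad S_j=\{g\ne g^*\mid\lambda_g(b)=j\}\quad(j\in J),
  \qquad\text{and the rest }S'.
\]

These $|J|+2$ parts are non-empty. Indeed, let $a$ have type $j\in J$ and marked
element $g$. The witnesses $a$ and $b$ have no common nearest element, so
Lemma~\ref{lem:nearest} gives
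\[
  \lambda_g(b)=v(\alpha_g-\alpha_h)=\lambda_h(a)
  <\min\{\lambda_g(a),\lambda_h(b)\}.
\]
Hence $j=\lambda_g(b)<\lambda_h(b)$. This shows that $g\in S_j$ and, as $j$ was
arbitrary, that $h\in S'$.

For a part $T$, put $V_T(a)=\sum_{g\in T}m_gv(g(a))$. We claim that, on
witnesses, $V_T$ depends only on the type. This is clear for type $\infty$. If
$a$ has type $j\in J$ and $g\notin S_j$, then
$\lambda_g(a)=\min\{\lambda_g(b),j\}$. This follows from the ultrametric
inequality and, for $g=g^*$, from the choice of $b$. The claim follows for
$T\ne S_j$, and then for $T=S_j$ because $\sum_TV_T(a)=n$.

The $V_T$ thus form a non-negative integer matrix with $|J|+1$ rows, $|J|+2$
columns, and row sums $n$. By Cramer's rule, it has a non-zero integer kernel
vector $(y_T)$ with $|y_T|\le n^{|J|+1}\le n^{k+1}$. Set $u_g=y_Tm_g$ for
$g\in T$.
\end{proof}

\subsection{Lower bounds}

\begin{remark}\label{rem:lower}
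Let $m=\one=(1,\dots,1)$. Suppose that $L(\one)$ has rank two and that every
non-constant $u\in L(\one)$ has two entries differing by at least $\Delta\ge2$.
By Lemma~\ref{lem:divisors}(1), $F_\one$ is irreducible and $F_\one^N$ factors
uniquely for $N<\Delta$. As $F_\one$ is not absolutely irreducible,
$\tau(R,n)\ge\Delta$ for all $n\ge v(d_\one)$.
\end{remark}

As in the examples of~\cite{HNR}, our first construction forces a geometric
progression.

\begin{proposition}\label{prop:lower1}
If $R$ is not henselian, $j\in\N$ and $n\ge3s_j$, then
$\tau(R,n)\ge2^{(q-1)s_j}$.
\end{proposition}

\begin{proof}
Let $Q=q^j$. Apply Proposition~\ref{prop:realize} to the
$(Q\times(Q+1))$-matrix $U$ with $(Uu)_i=2u_i+u_{i+1}$. Every row of $A_jU$ has
sum $3s_j$. So $v(d_\one)=3s_j$, and $u\in L(\one)$ if and only if $Uu$ is
constant. This means that $u_{i+2}-u_{i+1}=-2(u_{i+1}-u_i)$ for $1\le i<Q$.
Hence $L(\one)$ has rank two, and its non-constant vectors satisfy
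$|u_{Q+1}-u_Q|\ge2^{Q-1}$. Now use Remark~\ref{rem:lower}.
\end{proof}

\begin{proposition}\label{prop:lower2}
For every $R$, if $j\in\N$ and $n\ge(6q)^j$, then $\tau(R,n)\ge q^{j(j-1)/2}$.
\end{proposition}

\begin{proof}
For integers $d>e\ge1$, let $\delta=\gcd(d,e)$. Choose a monic
$\varphi\in R[x]$ of degree $\delta$ that is irreducible modulo $M$ and has
$\varphi(0)\notin M$. Set
$\gamma_{d,e}=\pi^e\varphi(x^{d/\delta}/\pi^{e/\delta})$. This polynomial is
monic of degree $d$, congruent to $x^d$ modulo $M$, and has valuation $e$ at
every point of $M$. It is irreducible, since a root generates an extension of
ramification index at least $d/\delta$ and residue degree at least $\delta$.

Let $c$ run through representatives of the non-zero classes modulo $M$. Put
$e_1=2$ and $\Phi_1=(x^2-\pi)(x^3-\pi)$, and define recursively
\[
  h_i=\Phi_i\prod_c\gamma_{d_{i,c},e_i}(x-c),\qquad
  e_{i+1}=e_i+\deg h_i,\qquad
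  \Phi_{i+1}=\pi^{\deg h_i}h_i(x/\pi),
\]
with degrees $d_{i,c}>e_i$. Then $e_{i+1}>qe_i$. Taking all $d_{i,c}=e_i+1$
would give $e_{i+1}\le3qe_i$, because $\deg\Phi_1=5$ and $\deg\Phi_i<e_i$ for
$i\ge2$. By Bertrand's postulate, we can raise one $d_{i,c}$ so that $e_{i+1}$
is a prime not exceeding $6qe_i$. Thus the $e_i$ are distinct primes with
$q^{i-1}<e_i\le(6q)^i$.

Each $h_i$ is a product of distinct monic irreducible polynomials. By
induction, its fixed divisor has valuation $e_i$, and every element of
$R\setminus M$ is a witness. The witnesses in $M$ are all elements of $M$ if
$i=1$, and the elements $\pi a$ with $a$ a witness for $h_{i-1}$ if $i\ge2$.

Let $L_i$ be the lattice $L(\one)$ of $h_i$. For $u\in L_i$, let $\beta(u)$ be
the value of $\ip u{w(a)}$ at the witnesses, and $\deg u=\sum u_g\deg g$. Put
\[
  \Delta_i(u)=\beta(u)\deg h_i-e_i\deg u.
\]
The witnesses outside $M$ show that the entries of $u$ at the $q-1$ new factors
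have a common value $y$, with $\beta(u)=e_iy$. In particular, $e_i$ divides
$\Delta_i(u)$.

Let $u'$ be the restriction of $u$ to the factors of $\Phi_i$. For $i=1$, we
have $u'=(u_1,u_2)$, the only further condition is $u_1+u_2=2y$, and
$\Delta_1(u)=u_1-u_2$. For $i\ge2$, the further conditions are $u'\in L_{i-1}$
and $\beta(u')+\deg u'=e_iy$. Substituting
$\deg u=\deg u'+y(\deg h_i-\deg h_{i-1})$ gives
\[
  \Delta_i(u)=(\beta(u')+\deg u')\deg h_{i-1}-e_i\deg u'=\Delta_{i-1}(u').
\]

Hence $L_j$ has rank two, and each $u\in L_j$ is determined by its entries
$u_1,u_2$ at the two factors stemming from $\Phi_1$. Moreover, $e_1\cdots e_j$
divides $u_1-u_2$. If $u_1=u_2$, then $u$ is constant. So
Remark~\ref{rem:lower} applies with $\Delta=e_1\cdots e_j\ge q^{j(j-1)/2}$.
\end{proof}

\begin{theorem}\label{thm:power}
Let $R$ be a discrete valuation domain with residue field of finite order $q$,
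and let $n\ge3$.
\begin{enumerate}
\item If $R$ is not henselian, then
\[
  2^{(n-2)/6}\le\tau(R,n)\le2(n+1)\exp(q(n-1)).
\]
Moreover, $\tau(R,n)\ge2^{(q-1)n/3}$ for infinitely many $n$.
\item If $R$ is henselian and $j=\lfloor\log_{6q}n\rfloor$, then
\[
  q^{j(j-1)/2}\le\tau(R,n)\le2(n+1)\,n^{k(n)+1}.
\]
\end{enumerate}
In particular, as $n\to\infty$, $\log\tau(R,n)$ is $\Theta(n)$ in the first
case and $\Theta(\log^2n)$ in the second, with constants depending only on $q$.
\end{theorem}

\begin{proof}
The upper bounds follow from Proposition~\ref{prop:upper}, since they increase
with $n$ and non-unique factorization passes to higher powers. The lower bound
in (2) is Proposition~\ref{prop:lower2}. For (1), apply
Proposition~\ref{prop:lower1} with the largest $j$ such that $3s_j\le n$. Then
$n\le3qs_j+2$, so $(q-1)s_j\ge(n-2)/6$. For $n=3s_j$, we have
$(q-1)s_j=(q-1)n/3$.
\end{proof}

\section{Application to split polynomials over the integers}\label{sec:Z}

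Whether a finite set of integers is balanced at a given prime can be tested in
polynomial time. We show that the global question is NP-complete. Integers are
encoded in binary.

\begin{fact}[{Lov\'asz; see \cite[Problem SP4]{GJ}}]
It is NP-complete to decide whether a hypergraph with edges of size $2$ or $3$
has a proper $2$-coloring, that is, a coloring of its vertices with two colors
such that no edge is monochromatic.
\end{fact}

\begin{theorem}\label{thm:NP}
It is NP-complete to decide whether a given non-empty finite set
$\Sigma\subseteq\Z$ is the set of roots of a split absolutely irreducible
polynomial in $\Int(\Z)$.
\end{theorem}

\begin{proof}
We work with the factor set $\{x-s\mid s\in\Sigma\}$. If $\Sigma$ misses a
residue class modulo $p$, then all $p$-witnesses have valuation vector $0$, and
$p$ imposes no condition on $L(m)$. This applies to all $p>|\Sigma|$.

\emph{Step 1: Membership in NP.} Let $p\le|\Sigma|$. As in
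\cite[Section~4]{FNR}, start with the class $\Z$ and split a class modulo $p^j$
into its $p$ subclasses whenever $\Sigma$ meets all of them. This stops after
fewer than $|\Sigma|$ splittings. In each final class, choose an element $c$ of
a subclass that misses $\Sigma$. Then $w_p(a)\ge w_p(c)$ throughout that class.
So the valuation vectors of $p$-witnesses are among these $w_p(c)$, whose
entries are less than $|\Sigma|$. Given $m$, we can therefore test $L(m)=\Z m$
in polynomial time. By Cramer's rule, any such $m$ has polynomial size.

\emph{Step 2: A system of equations.} Given a hypergraph, let $X$ be the set of
the following unknowns: $t_1,\dots,t_6$, one $x_\nu$ for each vertex $\nu$, and
$z_T,z'_T$ for each edge $T$. Consider the equations
\begin{gather*}
  t_i=t_1\quad(2\le i\le6),\qquad x_\nu=t_1,\qquad x_\nu=t_1+t_2,\\
  \sum_{\nu\in T}x_\nu=t_1+\dots+t_{|T|}+z_T,\qquad
  \sum_{\nu\in T}x_\nu+z'_T=t_1+\dots+t_{2|T|}.
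\end{gather*}
Call a vector in $\Q_{>0}^X$ \emph{rigid} if those equations that it satisfies
determine it up to a scalar. A positive vector satisfies at most one of the two
equations for each vertex, hence at most $|X|-1$ equations. It is thus rigid
if and only if it satisfies one equation for each vertex and all the remaining
equations. With $t_1=1$, this amounts to choosing $x_\nu\in\{1,2\}$ such that
$|T|<\sum_{\nu\in T}x_\nu<2|T|$ for every edge $T$. So rigid vectors, up to
scalars, correspond bijectively to proper $2$-colorings.

\emph{Step 3: The set of roots.} Write $m(B)=\sum_{i\in B}m_i$. Each equation
has the form $m(B)=m(C)$ with disjoint non-empty $B,C\subseteq X$. Attach three
primes to each equation, using the smallest primes $\ge5$, each only once. For
an attached prime $p$, let $B_p,C_p$ be the two sets of its equation, and let
$Y_p$ be a set of $p-3$ new elements. Let $I$ be the disjoint union of $X$ and
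all $Y_p$. Partition $I$ into $p$ \emph{$p$-blocks}, numbered $0,\dots,p-1$:
the sets $B_p$ and $C_p$, the singletons in $Y_p$, and the non-empty remainder
$G_p$.

Choose distinct integers $\sigma_i$, $i\in I$, as follows. For each attached
$p$, let $\sigma_i$ be congruent modulo $p^2$ to the number of the $p$-block of
$i$. For all other primes $p\le|I|$, let $p\mid\sigma_i$. By the Chinese
remainder theorem and Chebyshev's bounds, $\Sigma=\{\sigma_i\mid i\in I\}$ can
be computed in polynomial time.

Only the attached primes affect $L(m)$. If $p$ is attached, $0\le j<p$ and
$a\equiv j\bmod p$, then $w_p(a)$ is at least the indicator vector of the
$p$-block $j$, with equality for $a=j+p$. Given $m\in\N^I$, call a $p$-block
\emph{light} if its $m$-sum is minimal among the $p$-blocks. Then $u\in L(m)$
if and only if, for each attached $p$, the vector $u$ has the same sum on all
light $p$-blocks.

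\emph{Step 4: If $L(m)$ has rank one, then}
\begin{equation}\label{eq:min}
  m_y=\min\{m(B_p),m(C_p)\}\qquad\text{for all attached $p$ and all }y\in Y_p.
\end{equation}
Suppose first that some $G_p$ is light. Let $p'$ and $p''$ be the other primes
attached to the same equation. For $y'\in Y_{p'}\subsetneq G_p$, we have
\[
  m_{y'}<m(G_p)\le\min\{m(B_p),\,m(C_p),\,m(G_{p'})\},
\]
where we used that $G_{p'}$ contains the $p$-blocks in $Y_p$. So all light
$p'$-blocks are singletons in $Y_{p'}$, and likewise for $p''$. Let $u$ equal
$|Y_{p''}|$ on $Y_{p'}$, $-|Y_{p'}|$ on $Y_{p''}$, and $0$ elsewhere. For every
attached prime other than $p'$ and $p''$, all block sums of $u$ vanish. Hence
$u\in L(m)\setminus\Q m$, a contradiction.

So no $G_p$ is light. If some singleton in $Y_p$ were not light, its indicator
vector would lie in $L(m)$. If neither $B_p$ nor $C_p$ were light, the
indicator vector of $Y_p$ would lie in $L(m)$. Both are impossible, which
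proves~\eqref{eq:min}.

\emph{Step 5: Conclusion.} Assume~\eqref{eq:min}. No $G_p$ is light, because it
contains $Y_{p'}$ with $p'$ as above, and $|Y_{p'}|\ge2$. The light $p$-blocks
are the singletons in $Y_p$ and the lighter of $B_p$ and $C_p$, or both if the
equation holds. Restriction to $X$ therefore identifies $L(m)\otimes\Q$ with
the solution space of the equations satisfied by $m|_X$.

By Proposition~\ref{prop:criterion}, $F_m$ is thus absolutely irreducible if
and only if $m$ is unimodular, \eqref{eq:min} holds, and $m|_X$ is rigid. By
Step~2, the absolutely irreducible polynomials with root set $\Sigma$
correspond bijectively to the proper $2$-colorings of the hypergraph.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CC}
P.-J. Cahen and J.-L. Chabert, \emph{Integer-valued polynomials}, Math. Surveys
Monogr., vol.~48, American Mathematical Society, 1997.

\bibitem{FFW}
V. Fadinger, S. Frisch, and D. Windisch, \emph{Integer-valued polynomials on
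valuation rings of global fields with prescribed lengths of factorizations},
Monatsh. Math. \textbf{202} (2023).

\bibitem{FN}
S. Frisch and S. Nakato, \emph{A graph-theoretic criterion for absolute
irreducibility of integer-valued polynomials with square-free denominator},
Comm. Algebra \textbf{48} (2020); arXiv:1912.10535.

\bibitem{FNR19}
S. Frisch, S. Nakato, and R. Rissner, \emph{Sets of lengths of factorizations
of integer-valued polynomials on Dedekind domains with finite residue fields},
J. Algebra \textbf{528} (2019), 231--249.

\bibitem{FNR}
S. Frisch, S. Nakato, and R. Rissner, \emph{Split absolutely irreducible
integer-valued polynomials over discrete valuation domains}, J. Algebra
\textbf{602} (2022); arXiv:2107.14276.

\bibitem{GJ}
M. R. Garey and D. S. Johnson, \emph{Computers and intractability}, W. H.
Freeman, 1979.

\bibitem{HNR}
M. Hiebler, S. Nakato, and R. Rissner, \emph{Characterizing absolutely
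irreducible integer-valued polynomials over discrete valuation domains},
J. Algebra \textbf{633} (2023); arXiv:2211.15981.

\bibitem{MMS}
S. Mart\'inez, G. Michon, and J. San Mart\'in, \emph{Inverse of strictly
ultrametric matrices are of Stieltjes type}, SIAM J. Matrix Anal. Appl.
\textbf{15} (1994), 98--106.

\bibitem{Nakato}
S. Nakato, \emph{Non-absolutely irreducible elements in the ring of
integer-valued polynomials}, Comm. Algebra \textbf{48} (2020), 1789--1802.

\bibitem{NR}
S. Nakato and R. Rissner, \emph{Irreducible integer-valued polynomials with
prescribed minimal power that factors non-uniquely}, arXiv:2405.16131.

\bibitem{RW}
R. Rissner and D. Windisch, \emph{Absolute irreducibility of the binomial
polynomials}, J. Algebra \textbf{578} (2021), 92--114.

\bibitem{Rumely}
R. Rumely, \emph{Capacity theory on algebraic curves}, Lecture Notes in Math.,
vol.~1378, Springer, 1989.

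\bibitem{Schinzel}
A. Schinzel, \emph{An inequality for determinants with real entries}, Colloq.
Math. \textbf{38} (1978), 319--321.

\end{thebibliography}

\end{document}
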